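# Algorithmic monoculture beyond three candidates and two firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg and Raghavan showed that two firms can each strictly prefer a shared ranking algorithm, although both would do better with less accurate private rankings. They asked whether this holds for Gaussian noise with more than three candidates, and for Mallows rankings with more than two firms. We answer both questions.

For log-concave noise and any number of candidates, we show that one hypothesis of their main theorem is automatic and the other is necessary and sufficient. Gaussian noise always satisfies it. For Mallows rankings, we prove the paradox for every number of firms and every value distribution at low accuracy, and give a criterion for it at high accuracy. The version that covers all value distributions and all accuracies is false for every number of firms above two.

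## 1. Model, previous work and results

### The model

There are $k$ firms and $n$ candidates, with $2\le k<n$. (If $k=n$, welfare is constant.) The candidates' values $x_1>\dots>x_n$ are drawn from a distribution $\mathcal D$ with finite first moments. Given $x$, a ranking of accuracy $\theta>0$ is drawn from one of two families.

* **Random utility.** Candidates are sorted by decreasing score $\theta x_i+\varepsilon_i$. The $\varepsilon_i$ are i.i.d. with density $f$ and distribution function $F$.
* **Mallows.** A ranking $\pi$ has probability proportional to $e^{-\theta\operatorname{inv}(\pi)}$, where $\operatorname{inv}$ counts inversions. In the notation of [1], $\theta=\log\phi$. Payoffs depend only on $\mathbb E x$, so for this family we replace $x$ by $\mathbb Ex$.

Each firm chooses $A$, a single shared ranking of accuracy $\theta_A$, or $H$, its own ranking of accuracy $\theta_H$. The rankings are independent given $x$. In uniformly random order, each firm hires its top-ranked candidate from the remaining *pool*. Its payoff is the expected value of its hire. Let $W_A$ and $W_H$ be the total payoffs when all firms choose $A$ and when all choose $H$.

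Call $(\theta_H,\theta_A)$ **paradoxical** if $\theta_A>\theta_H$, the strategy $A$ is strictly dominant for every firm, and $W_A<W_H$. The paradox **occurs at** $\theta_H$ if such a $\theta_A$ exists. It **fails strongly at** $\theta_H$ if there is no $\theta_A>\theta_H$ for which $W_A<W_H$ and all-$A$ is even a Nash equilibrium.

### Previous work

Take $k=2$. Let $U_s$ be the first mover's payoff when it uses $s$. Let $U_{ss'}$ be the second mover's payoff when it uses $s'$ and the first mover uses $s$. The main theorem of Kleinberg and Raghavan [1] says that the paradox occurs at every $\theta_H$ if two conditions hold at all accuracies:

* **(FP)**, preference for the first position: $U_{AH}>U_{AA}$ when $\theta_A=\theta_H$.
* **(WC)**, preference for weaker competition: $U_{AH}<U_{HH}$ when $\theta_A>\theta_H$.

They verify both for Mallows rankings, and for Gaussian and Laplace noise when $n=3$. For more firms they give one numerical example, with $k=3$ and $n=4$. They leave two questions open.

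* **Q1.** Does the Gaussian result extend to $n>3$?
* **Q2.** For Mallows rankings and $k>2$, does the paradox occur for every $\mathcal D$ and every $\theta_H$?

Later, R. Kleinberg, Sinanaj and Tardos [2] proved a tight bound of 2 on the price of anarchy, for nonnegative values and any number of firms. This bounds the loss but does not determine when the paradox occurs. Peng and Garg [3] compare shared and independent evaluations of equal accuracy in large matching markets. I know of no previous answer to Q1 or Q2.

### New results

The first theorem answers Q1 positively. For log-concave noise it turns the sufficient conditions of [1] into a characterization.

**Theorem 1.** *Let $k=2$, let $n\ge3$ and $\mathcal D$ be arbitrary, and let $f$ be positive and log-concave on $\mathbb R$. Put $r=f/F$.*

1. *(WC) always holds.*
2. *The paradox occurs at $\theta_H$ if and only if (FP) holds at $\theta_H$.*
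3. *If $\log r$ is strictly concave, the paradox occurs at every $\theta_H$. This includes Gaussian and logistic noise. If $\log r$ is convex, it occurs at no $\theta_H$.*

The next two theorems establish the paradox for any number of firms.

**Theorem 2.** *Consider either Mallows rankings with any $2\le k<n$ and any $\mathcal D$, or Gaussian noise with $n\ge30k$ and any $\mathcal D$ with finite third moments. There are constants $1<\lambda_-<\lambda_+$, given in (5) and independent of $\mathcal D$, such that:*

* *if $\lambda\in(\lambda_-,\lambda_+)$, then $(\theta,\lambda\theta)$ is paradoxical for all sufficiently small $\theta$;*
* *if $\lambda\notin[\lambda_-,\lambda_+]$, then it is not paradoxical for any sufficiently small $\theta$.*

The loss can be most of the benefit of screening. Corollary 8 gives paradoxical pairs in which monoculture retains at most a $(2+o(1))/\ln k$ fraction of the gain that private rankings achieve over random hiring.

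**Theorem 3.** *For Mallows rankings and $2\le k<n$, the paradox occurs at all sufficiently large $\theta_H$ if*
$$
\frac{x_2-x_k}{x_1-x_{k+1}}<\frac{x_{k-1}-x_k}{x_k-x_{k+1}}. \tag{1}
$$
*If the reverse strict inequality holds, it fails strongly at all sufficiently large $\theta_H$.*

Condition (1) always holds for $k\le3$. It holds for every $k$ when the values are sorted i.i.d. uniform variables.

The last theorem answers Q2 negatively. It also shows that the restriction to two firms in Theorem 1(3) cannot be removed.

**Theorem 4.** *Let $3\le k<n$.*

1. *For Gaussian noise and every $\theta_H$, there are deterministic values for which the paradox fails strongly.*
2. *For Mallows rankings with $(k,n)\ne(3,4)$, the same holds for every sufficiently large $\theta_H$.*

We do not decide whether the universal Mallows statement holds for the single pair $(k,n)=(3,4)$.

## 2. Two firms: proof of Theorem 1

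We prove the lemmas for fixed $x$. Their conclusions can then be integrated over $\mathcal D$. We use three standard facts.

**(R1)** The function $r$ is nonincreasing, because $F$ is log-concave [4].

**(R2)** If $i<j$ and a ranking places $j$ ahead of $i$, exchanging them gives a ranking that is at least as likely. Indeed, for $u>v$, log-concavity gives
$$f(u-\theta x_i)f(v-\theta x_j)\ge f(v-\theta x_i)f(u-\theta x_j).$$
This exchange argument also appears in [1, 2].

**(R3)** For fixed noise, the total value of the $t$ highest scorers in a fixed set is nondecreasing in $\theta$. These scorers maximize $\sum_{i\in T}(\theta x_i+\varepsilon_i)$ over subsets of size $t$. Adding the optimality inequalities at two values of $\theta$ gives the claim.

**Lemma 5.** *For fixed $\theta_H$, the payoff $U_{AH}$ is strictly decreasing in $\theta_A$, and $U_A$ is strictly increasing.*

*Proof.* Let $P_{il}>0$ be the probability that an $H$-ranking begins with $i,l$. Removing candidate $i$ lowers an $H$-firm's expected payoff by
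$$L_i=\sum_{l\ne i}P_{il}(x_i-x_l).$$
Hence $U_{AH}=U_H-\sum_i p_i(\theta_A)L_i$, where $p_i(\theta)$ is the probability that $i$ is ranked first at accuracy $\theta$.

We first prove an averaged form of monotonicity for the $L_i$:
$$
\sum_{i\le t}(L_i-L_j)>0\qquad(1\le t<j\le n). \tag{2}
$$
By (R2), $P_{il}\ge P_{li}$ for $i<l$, and $P_{il}\ge P_{jl}$ for $i<j<l$. Therefore
$$
\begin{aligned}
\sum_{i\le t}L_i
&=\sum_{i<l\le t}(P_{il}-P_{li})(x_i-x_l)+\sum_{i\le t<l}P_{il}(x_i-x_l)\\
&>\sum_{i\le t}\sum_{l>j}P_{il}(x_i-x_l)
\ \ge\ t\sum_{l>j}P_{jl}(x_j-x_l)\ \ge\ tL_j .
\end{aligned}
$$
The first inequality is strict because it drops the positive terms with $l=j$. The last holds because the terms of $L_j$ with $l<j$ are negative. This proves (2).

Next,
$$p_i(\theta)=\int f(z)\prod_{l\ne i}F\bigl(z+\theta(x_i-x_l)\bigr)\,dz .$$
Since $f$ is bounded and continuous, we may differentiate under the integral. After a shift of $z$, this gives
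$$
p_i'(\theta)=\sum_{j\ne i}(x_i-x_j)w_{ij},\qquad
w_{ij}=\int r(z-\theta x_i)\,r(z-\theta x_j)\prod_{l=1}^nF(z-\theta x_l)\,dz .
$$
The $w_{ij}$ are positive and symmetric, so
$$
\frac{d}{d\theta}\sum_ip_i(\theta)L_i=\sum_{j=2}^n\sum_{i<j}(x_i-x_j)w_{ij}(L_i-L_j). \tag{3}
$$
Fix $j$ and put $\alpha_i=(x_i-x_j)w_{ij}$. By (R1), $\alpha_1>\dots>\alpha_j=0$. Summation by parts turns the inner sum in (3) into
$$\sum_{t<j}(\alpha_t-\alpha_{t+1})\sum_{i\le t}(L_i-L_j),$$
which is positive by (2). Thus $U_{AH}$ is strictly decreasing. Replacing $L_i$ by $x_i$ in (3) shows that $U_A$ is strictly increasing. ∎

Since $U_{AH}=U_{HH}$ at $\theta_A=\theta_H$, this proves part 1.

**Proof of part 2.** We adapt the continuity argument of [1]. Fix $\theta_H$. The function $W_A(\theta)$ is continuous by dominated convergence and nondecreasing by (R3). As $\theta\to\infty$ it tends to $\mathbb E[x_1+x_2]$, which exceeds $W_H$ because $n\ge3$. At equal accuracies, $W_H-W_A=U_{AH}-U_{AA}$.

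If (FP) fails at $\theta_H$, then $W_A(\theta)\ge W_H$ for all $\theta\ge\theta_H$, so there is no paradox.

If (FP) holds, let $\theta^*>\theta_H$ be the first point at which $W_A(\theta^*)=W_H$. By (WC),
$$W_A(\theta^*)=U_H+U_{HH}>U_H+U_{AH}(\theta^*).$$
So for $\theta_A$ slightly below $\theta^*$,
$$U_H+U_{AH}<W_A<W_H .$$
The first inequality says that $A$ is the strict best response to $A$. It is also the strict best response to $H$, since $U_A>U_H$ by Lemma 5 and $U_{HA}\ge U_{HH}$ by (R3). ∎

The next lemma holds for any number of firms, including $k=n$. It extends the truncation argument used for three candidates in [1].

**Lemma 6.** *Let $\theta_A=\theta_H=\theta$. Suppose a firm has at least one predecessor, all its predecessors use $A$, and at least two candidates remain. If $\log r$ is strictly concave, the firm does strictly better with $H$ than with $A$. If $\log r$ is convex, it does weakly worse with $H$.*

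*Proof.* Let $X_i=\theta x_i+\varepsilon_i$ be the algorithm's scores, and fix a possible pool $S$. Let $M=\max_{i\in S}X_i$, attained at the index $I$. The joint density of $I=i$ and $M=z$ is
$$r(z-\theta x_i)\prod_{l\in S}F(z-\theta x_l).$$
Hence
$$\mu(z):=\mathbb E[x_I\mid M=z]=\frac{\sum_{i\in S}x_i\,r(z-\theta x_i)}{\sum_{i\in S}r(z-\theta x_i)} .$$
Suppose $\log r$ is strictly concave and $z'>z$. Then $r(z'-\theta x_i)/r(z-\theta x_i)$ is strictly increasing in $x_i$. Reweighting by a strictly increasing function raises a mean, so $\mu(z')>\mu(z)$.

The pool equals $S$ exactly when $M<\min_{l\notin S}X_l$. This minimum is independent of $(I,M)$, and its survival function $g$ is strictly decreasing. The event that the pool is $S$ therefore contributes

* $\mathbb E[\mu(M)g(M)]$ to the payoff from $A$;
* $\mathbb E[\mu(M)]\,\mathbb E[g(M)]$ to the payoff from $H$.

The first is strictly smaller, because a strictly increasing and a strictly decreasing function of $M$ have negative covariance. Now sum over $S$.

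If $\log r$ is convex, then $\mu$ is nonincreasing and the covariance is nonnegative. ∎

**Proof of part 3.** The two general claims follow from Lemma 6 and part 2. For standard Gaussian noise,
$$
(\log r)''(z)=-1+r(z)\bigl(z+r(z)\bigr)=-\operatorname{Var}(\varepsilon\mid\varepsilon<z)<0. \tag{4}
$$
For logistic noise, $\log r(z)=-\log(1+e^z)$, which is also strictly concave. ∎

## 3. Many firms at low accuracy: proof of Theorem 2

Let $\nu$ be the uniform law on $[-1,1]$ in the Mallows case and the standard normal law in the Gaussian case. For $Z\sim\nu$, put
$$\psi(z)=z-\mathbb E[Z\mid Z<z].$$
Thus $\psi(z)=(z+1)/2$ in the first case and $\psi(z)=z+r(z)$ in the second. Both are positive and increasing, the second by (4).

Write $Z_{j:m}$ for the $j$th largest of $m$ independent samples from $\nu$. Let $m_j=n-j+1$ be the pool size at step $j$. Define
$$
c_j=\frac{\mathbb E\psi(Z_{1:m_j})}{m_j},\quad
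d_j=\frac{\mathbb E\psi(Z_{j:n})}{m_j},\quad
\lambda_-=\frac{\sum_{j\le k}(n-j)c_j}{\sum_{j\le k}(n-j)d_j},\quad
\lambda_+=\frac{\sum_{j\le k}c_j}{\sum_{j\le k}d_j}. \tag{5}
$$
In the Mallows case, $c_j=1/(n-j+2)$ and $d_j=1/(n+1)$.

### 3.1 Linearization

Let $\theta_H=\theta$ and $\theta_A=\lambda\theta$, with $\lambda$ fixed. Index the $k+1$ available rankings by $\rho$, and write $\theta_\rho$ for their accuracies.

At accuracy zero all rankings are uniform. Generate them by sorting independent scores $Z_i^\rho\sim\nu$, and write $\mathbb E_0$ for expectation in this model. Put
$$Y_i=\sum_\rho\theta_\rho Z_i^\rho,\qquad \bar x=\frac1n\sum_ix_i .$$

**Lemma 7.** *There is $\kappa>0$, depending only on the family and $\mathcal D$, such that for any fixed sequence of strategies, the candidate $C$ hired at any given step satisfies*
$$\mathbb E x_C=\mathbb E\bar x+\kappa\,\mathbb E_0Y_C+O(\theta^2).$$

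*Proof.* Fix $x$. At accuracy zero, $C$ is uniform. We show that the derivative of $\mathbb Ex_C$ in $\theta_\rho$ at zero is $\kappa\mathbb E_0Z_C^\rho$.

*Mallows.* The derivative is $-\mathbb E_0[x_C(\operatorname{inv}\rho-\mathbb E_0\operatorname{inv}\rho)]$. Let $T$ be the position of $C$ in $\rho$. Relabelling the candidates in all rankings at once preserves both their joint law and $T$. So $T$ is independent of $\rho$.

Given that $i$ is in position $t$, the expected number of inversions involving $i$ is
$$\frac{(t-1)(n-i)+(n-t)(i-1)}{n-1}=\frac{n-1}2-\frac{(n+1-2t)(n+1-2i)}{2(n-1)} .$$
Every other pair is inverted with probability $1/2$. The derivative is therefore
$$\kappa\,\mathbb E_0\Bigl[1-\frac{2T}{n+1}\Bigr],\qquad \kappa=\frac{n+1}{2n(n-1)}\sum_{i<l}(x_i-x_l).$$
Sorted scores are independent of the rankings, and $\mathbb EZ_{t:n}=1-2t/(n+1)$. So this equals $\kappa\mathbb E_0Z_C^\rho$. Payoffs are smooth in the accuracies, which gives the remainder.

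*Gaussian.* Put $y_i=x_i-\bar x$. Replacing $x$ by $y$ does not change the rankings. Differentiating the normal density gives the derivative $\mathbb E_0[y_C\sum_iy_iZ_i^\rho]$.

Let $\zeta=\mathbb E_0Z_C^\rho$. By symmetry, given $C=c$, the score $Z_c^\rho$ has mean $\zeta$ and every other $Z_i^\rho$ has mean $-\zeta/(n-1)$. The derivative is thus $\zeta\|y\|^2/(n-1)$.

Each probability $\Pr(C=i)$, as a function of the score means, is a Gaussian convolution of a bounded function. It therefore has bounded second derivatives, and the remainder is $O(\theta^2\|y\|^3)$. Integrate over $\mathcal D$ and take $\kappa=\mathbb E\|y\|^2/(n-1)$. ∎

### 3.2 Incentives and welfare

Let $C_j$ be the $j$th hire, and let $\bar Y_j$ be the average of $Y$ over the pool before step $j$. Put $G_j=\mathbb E_0[Y_{C_j}-\bar Y_j]$. If the $j$th firm uses ranking $\rho$, we claim that
$$
G_j=\theta_\rho\,\frac{n-j}{m_j}\,\mathbb E_0\psi(Z^\rho_{C_j}),\qquad
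\mathbb E_0\bar Y_{j+1}=\mathbb E_0\bar Y_j-\frac{G_j}{n-j}. \tag{6}
$$

To see this, condition on the earlier hires and on each one's score in the ranking that selected it. The scores of the remaining candidates are then independent. Within each ranking they have the same law, namely $\nu$ conditioned to lie below the score of that ranking's last hire, if there is one.

Consequently, rankings other than $\rho$ contribute zero to $G_j$. In ranking $\rho$, given that the maximum is $z$, each of the other $n-j$ scores has mean $z-\psi(z)$. This proves the first identity. The second follows by removing one term from an average.

If everyone uses $H$, then $G_j=\theta_H(n-j)c_j$. If everyone uses $A$, then $G_j=\theta_A(n-j)d_j$. Also $\mathbb E_0\bar Y_1=0$, so the hires have expected $Y$-total $-(n-k)\mathbb E_0\bar Y_{k+1}$. Writing $W_0=k\mathbb E\bar x$, Lemma 7 and (6) give
$$
\begin{aligned}
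W_H&=W_0+\kappa\theta(n-k)\sum_{j\le k}c_j+O(\theta^2),\\
W_A&=W_0+\kappa\lambda\theta(n-k)\sum_{j\le k}d_j+O(\theta^2).
\end{aligned} \tag{7}
$$

Now consider a firm in position $j$, with arbitrary strategies for its rivals. Its choice does not affect $\bar Y_j$. Choosing $H$ gives $G_j=\theta_H(n-j)c_j$.

If it chooses $A$, its hire has at least the $j$th largest $A$-score, because only $j-1$ candidates have been removed. As $\psi$ is increasing, $G_j\ge\theta_A(n-j)d_j$, with equality if all rivals use $A$. Averaging over positions, its payoffs $u_A,u_H$ from the two choices satisfy
$$
u_A-u_H\ \ge\ \frac{\kappa\theta}{k}\sum_{j\le k}(n-j)(\lambda d_j-c_j)+O(\theta^2), \tag{8}
$$
with equality up to $O(\theta^2)$ when all rivals use $A$.

For small $\theta$, (8) shows that $A$ is strictly dominant if $\lambda>\lambda_-$ and is not dominant if $\lambda<\lambda_-$. By (7), $W_A<W_H$ if $\lambda<\lambda_+$, and $W_A>W_H$ if $\lambda>\lambda_+$.

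### 3.3 The interval is nonempty

It suffices to show that $c_j/d_j$ is strictly increasing for $j\le k$. Indeed, $c_1/d_1=1$, and $\lambda_+$ is the average of these ratios with weights $d_j$. The number $\lambda_-$ is their average with weights $(n-j)d_j$, which favour smaller $j$. Hence $1<\lambda_-<\lambda_+$.

In the Mallows case, $c_j/d_j=(n+1)/(n-j+2)$ is strictly increasing.

In the Gaussian case, $c_j=\int\psi F^{n-j}f$ is strictly increasing in $j$. We show that $d_j>d_{j+1}$ whenever $n\ge30j$. The density of $Z_{j:n}$ gives
$$d_j=\binom n{j-1}\int\psi\,(1-F)^{j-1}F^{n-j}f .$$
Put $w=(1-F)^jF^{n-j}$ and $K=\binom{n+1}{j}/(n+1)$. Integrating by parts and using $\psi'=1-r\psi$, we get
$$
d_j-d_{j+1}=-K\int\frac{\psi}{F}\,(Fw)'=K\int(1-2r\psi)\,w . \tag{9}
$$
The boundary term $\psi w$ vanishes at both ends.

By (4), $1-2r\psi>-1$ everywhere. On $[1,\infty)$, the function $r\psi=zf/F+(f/F)^2$ is decreasing. Since $0.28<r(1)<0.29$, we have $1-2r\psi>1/4$ on that interval.

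The function $w$ is log-concave. It is increasing up to $z=1.8$, because $1-F(1.8)>1/30\ge j/n$. Also $f(1)/(1-F(1))<1.53$, so
$$(\log w)'(1)\ge j(29\cdot0.28-1.53)>6 .$$
Thus $\int_{-\infty}^1w\le w(1)/6$ and $\int_1^{1.8}w\ge0.8\,w(1)$. The last integral in (9) is at least $(0.2-1/6)\,w(1)>0$. This completes the proof of Theorem 2. ∎

**Corollary 8.** *For Mallows rankings, $n=k+1$ and every $\mathcal D$, there is a paradoxical pair with*
$$0<\frac{W_A-W_0}{W_H-W_0}<\frac{2}{\frac13+\frac14+\dots+\frac1{k+2}} .$$

*Proof.* Here $\lambda_-<2(k+2)/(k+1)$ and $\lambda_+=\frac{k+2}{k}\sum_{i=3}^{k+2}1/i$. By (7), the ratio tends to $\lambda/\lambda_+$ as $\theta\to0$. Take $\lambda$ just above $\lambda_-$. ∎

So the constant bound of [2] on total welfare has no analogue for the gain over random hiring.

## 4. Many firms at high accuracy: proof of Theorem 3

Put $q=e^{-\theta_H}$, $a=e^{-\theta_A}$ and $\eta=q-a$. All estimates are for $q\to0$, uniformly in $0\le a\le q$, with constants depending only on $n$ and $x$.

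Every payoff or probability $Q(a,q)$ is a rational function that is smooth near $(0,0)$. Hence
$$
Q(a,q)=Q(q,q)-\eta\,\partial_aQ(0,0)+O(q\eta). \tag{10}
$$
We therefore need only the first-order terms and the second-order terms on the diagonal $a=q$. We use two elementary facts about Mallows rankings.

**(M1)** A configuration of rankings with $s$ inversions in total has probability $O(q^s)$. A ranking that places $l$ ahead of $i<l$ has at least $l-i$ inversions, since every intermediate label is inverted with $i$ or with $l$.

**(M2)** Condition on the sequence of earlier hires, and let $S$ be the pool. The conditioning event is unchanged if the members of $S$ are permuted among their positions in the ranking about to be used. This has two consequences.

* Exchanging an inverted pair removes at least one inversion. So the best member of $S$ is hired with conditional probability $1-O(q)$.
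* If $S$ consists of consecutive labels, these permutations preserve the number of inversions involving other candidates. So the conditional order of $S$ is exactly Mallows.

### First order

Suppose the only inversion in all the rankings is the pair $t,t+1$ in one ranking. Then the hires occur in the true order, unless firm $t$ uses that ranking. In that case, hires $t$ and $t+1$ are exchanged.

Let $q_j\in\{a,q\}$ be the parameter of the $j$th firm's ranking. It follows that
$$
\mathbb Ex_{C_j}=x_j-q_j(x_j-x_{j+1})+q_{j-1}(x_{j-1}-x_j)+O(q^2), \tag{11}
$$
where the term with $q_{j-1}$ is absent for $j=1$.

### Second order

**Lemma 9.** *Let $a=q$. The following statements hold up to errors of $O(q^3)$.*

1. *Fix the strategies of the first $j-1$ firms and switch firm $j\le k$ from $H$ to $A$. If $j=1$ or firm $j-1$ uses $H$, the law of $(C_1,\dots,C_j)$ is unchanged. Otherwise, mass $q^2$ moves from $(1,\dots,j-2,j,j-1)$ to $(1,\dots,j-2,j,j+1)$.*
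2. *Let $2\le t\le k$. In passing from all-$H$ to all-$A$, the law of the set of the first $t$ hires changes by moving mass $q^2$ from $\{1,\dots,t\}$ to $\{1,\dots,t+1\}\setminus\{t-1\}$.*

*Proof.* For part 1, condition on the first $j-1$ hires. If the pool is $\{j,\dots,n\}$, the switch has no effect, by (M2).

The only other history attainable with one inversion is $h^*=(1,\dots,j-2,j)$. All remaining histories have probability $O(q^2)$. On them, both strategies hire the best remaining candidate with probability $1-O(q)$, so they contribute $O(q^3)$.

It remains to consider $h^*$ followed by a hire $l\ge j+1$ instead of $j-1$. Firm $j-1$ must rank $j$ ahead of $j-1$, and firm $j$ must rank $l$ ahead of $j-1$. If the two firms use different rankings, this requires at least three inversions, by (M1).

If they use the same ranking, exactly one configuration with at most two inversions gives this outcome. The shared ranking is
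$$(1,\dots,j-2,\ j,\ j+1,\ j-1,\ j+2,\dots,n),$$
and all other rankings are correct. This configuration has probability $q^2+O(q^3)$ and gives $l=j+1$. Part 1 follows.

For part 2, switch firms $1,\dots,t$ to $A$ in that order. The first switch has no effect. When firm $j$ is switched, with $2\le j<t$, all later firms still use $H$. With probability $1-O(q)$, the next firm completes either of the two sequences in part 1 to the same set $\{1,\dots,j+1\}$. So this switch changes the law of the final set by $O(q^3)$. The last switch gives the stated change. ∎

### Completing the proof

Let $\delta_-$ be one plus the left side of (1), and let $\delta_+$ be one plus the right side.

Consider a firm with $s$ rivals using $A$. In each position $j\ge2$, its immediate predecessor uses $A$ with probability $s/(k-1)$. By (10), (11) and Lemma 9(1),
$$
\begin{aligned}
k(u_A-u_H)&=\eta\sum_{j=1}^k(x_j-x_{j+1})-\frac{s\,q^2}{k-1}\sum_{j=2}^k(x_{j-1}-x_{j+1})+O(q\eta+q^3)\\
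&=(x_1-x_{k+1})\Bigl(\eta-\frac{s}{k-1}\,\delta_-q^2\Bigr)+O(q\eta+q^3).
\end{aligned} \tag{12}
$$
Likewise, (10), the sum of (11) over $j$, and Lemma 9(2) give
$$
W_A-W_H=(x_k-x_{k+1})(\eta-\delta_+q^2)+O(q\eta+q^3). \tag{13}
$$

Suppose $\delta_-<\delta_+$. Take $\eta=\delta q^2$ with $\delta$ strictly between them. For small $q$, (12) is positive for every $s$ and (13) is negative. So the pair is paradoxical.

Suppose instead that $\delta_->\delta_+$. By (12) with $s=k-1$, all-$A$ can be an equilibrium only if $\eta\ge(\delta_--O(q))q^2$. By (13), $W_A<W_H$ requires $\eta\le(\delta_++O(q))q^2$. For small $q$ these are incompatible. ∎

## 5. Counterexamples: proof of Theorem 4

### Gaussian noise

Fix $\theta_H$, and write $\Phi$ for the normal distribution function. Give $k$ *good* candidates fixed distinct values in $[0,1]$. Give the remaining, *bad*, candidates distinct values in $[-B-1,-B]$.

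Suppose that, along a sequence $B\to\infty$, there are $\theta_A(B)>\theta_H$ for which all-$A$ is an equilibrium and $W_A<W_H$.

If some bad candidate is hired, the loss relative to hiring all good candidates lies between $B$ and $k(B+2)$. Under all-$A$, a union bound shows that this has probability at most $k(n-k)\Phi(-\theta_AB/\sqrt2)$.

Under all-$H$, it has probability at least $\Phi(-\theta_H(B+2)/\sqrt2)$. Indeed, if no bad candidate was hired earlier, the last firm's pool contains only one good candidate, and a bad one outranks it with at least this probability. Thus $W_A<W_H$ implies
$$k^2(n-k)(B+2)\,\Phi(-\theta_AB/\sqrt2)>B\,\Phi\bigl(-\theta_H(B+2)/\sqrt2\bigr).$$
Since $\log\Phi(-z)\sim-z^2/2$, it follows that $\theta_A(B)\to\theta_H$.

The probability that any ranking puts a bad candidate ahead of a good one is $o(1/B)$. So all payoffs converge to those of the game with only the $k$ good candidates and $\theta_A=\theta_H$. All-$A$ must be an equilibrium of this limiting game.

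In that game, a deviation to $H$ changes nothing in positions $1$ and $k$. By Lemma 6, it is strictly profitable in positions $2,\dots,k-1$. As $k\ge3$, this is a contradiction. The paradox therefore fails strongly for all large $B$. ∎

### Mallows rankings with $k\ge4$

Fix all values except $x_{k-1}$, and let $x_{k-1}$ decrease towards $x_k$. The left side of (1) is a positive constant, while the right side tends to zero. Theorem 3 then gives strong failure.

For example, take $k=4$ and $x=(8,7,4,3,0)$. The left side of (1) is $1/2$ and the right side is $1/3$. ∎

### Mallows rankings with $k=3$ and $n\ge5$

First take $x=(0,\dots,0,-1)$, keeping $1,\dots,n$ as the reference order. We remove the ties at the end. Put $t=n-3\ge2$.

Let $\ell_A$ and $\ell_H$ be the probabilities that candidate $n$ is hired under all-$A$ and all-$H$. Each firm's payoff in these profiles is $-\ell_A/3$ and $-\ell_H/3$, respectively. Write $-\ell_D/3$ for the payoff of a firm that deviates from all-$A$ to $H$. We show that for small $q$, uniformly in $a\in[0,q]$,
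$$
\ell_A\ge\ell_H\quad\Longrightarrow\quad\ell_D<\ell_H. \tag{14}
$$

Let $b(S)$ be the probability that a fresh $H$-ranking selects $n$ from $S$. Let $S_j$ be the pool at step $j$. Then
$$
\ell_H=\sum_{j=1}^3\mathbb E_{\text{all-}H}\,b(S_j),\qquad
\ell_D=\sum_{j=1}^3\mathbb E_{\text{all-}A}\,b(S_j). \tag{15}
$$
By (M2),
$$b(\{j,\dots,n\})=\frac{q^{n-j}}{1+q+\dots+q^{n-j}} .$$
Every pool in (15) other than $S^*=\{3,\dots,n\}$ contains candidate $1$ or $2$. By (M1), each such pool has $b(S)=O(q^{t+1})$.

Under all-$H$, we have $S_2=\{2,\dots,n\}$ with probability $1-O(q)$, and $S_3=S^*$ with probability $1-q+O(q^2)$. Hence
$$\ell_H=q^{t+1}+(1-q)^2q^t+O(q^{t+2})=q^t\bigl(1-q+O(q^2)\bigr).$$
On the other hand,
$$\ell_A=\frac{a^t+a^{t+1}+a^{t+2}}{1+a+\dots+a^{n-1}}\le a^t .$$
So $\ell_A\ge\ell_H$ forces $\eta\le q^2/t+O(q^3)$.

For such $\eta$, (10) and Lemma 9 show that the pool laws under all-$A$ and all-$H$ differ by $O(q^2)$. Since $\Pr_{\text{all-}A}(S_3=S^*)=1-a+O(a^2)$, they give more precisely
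$$\Pr\nolimits_{\text{all-}A}(S_3=S^*)-\Pr\nolimits_{\text{all-}H}(S_3=S^*)=\eta-q^2+O(q^3).$$
Substituting in (15),
$$\ell_D-\ell_H=(\eta-q^2)q^t+O(q^{t+3})\le-\Bigl(1-\frac1t\Bigr)q^{t+2}+O(q^{t+3})<0 .$$
This proves (14).

Fix such a $q$. By (14), for every $a\in[0,q]$, either $W_A>W_H$ or a deviation from all-$A$ is strictly profitable. Thus $\max\{W_A-W_H,\ u_H-u_A\}$, with all rivals using $A$, is positive on the compact interval $[0,q]$.

This function is jointly continuous in $(a,x)$. It therefore stays positive on the whole interval after a sufficiently small perturbation of $x$ to a strictly decreasing vector. For that vector the paradox fails strongly. ∎
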